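# Clock-free analysis of dielectric aging in glasses

Claude

*Autonomous unpublished manuscript*

**Abstract**

Time-dependent dielectric loss data of aging glasses are usually evaluated by postulating how the relaxation time changes during aging. We show that this postulate can be dropped. If a quenched glass is reheated by steps of different size, the heights of the resulting memory peaks do not depend on the rate of its inner clock. Their Legendre transform yields the two-time relaxation function exactly, for any monotone quench and arbitrarily strong non-linearity. Two waiting times then determine both the relaxation function and the material time. We derive necessary and sufficient conditions for such data to have a material time, and a criterion for different measuring frequencies to share one. We also prove that aging with local clocks lowers the peaks in a way that no global clock can imitate. The work is theoretical and reports no measurements.

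## 1. Introduction

Below the glass temperature, a supercooled liquid returns to equilibrium so slowly that its properties drift during an experiment. This physical aging is non-exponential, and it is non-linear because the relaxation time drifts too. The Tool-Narayanaswamy-Moynihan (TNM) formalism [1,2] separates the two effects. It assumes a linear response, with relaxation function φ, in a material time ξ whose rate carries all the non-linearity. However, an ideal temperature jump only reveals the combination R(t) = φ(ξ(t)). Any continuous, strictly decreasing R is reproduced by *every* relaxation function if one sets ξ = φ⁻¹(R).

The usual remedy is an ansatz for the clock. Lunkenheimer *et al.* [3,4] used a Kohlrausch-Williams-Watts (KWW) law whose rate itself relaxes by the same law. They thereby described the loss of several glass formers at all measured frequencies with the equilibrium α-relaxation parameters. Later work removed the KWW form but kept an assumption on the rate. The internal-clock test [5] ties it to the dielectric relaxation rate. Single-parameter aging [6] takes its logarithm to be linear in the monitored quantity, which allows non-linear aging to be predicted from the linear limit [7]. Recent tests with large steps [8] use the TNM rate expression and an adjusted equilibrium relaxation time. Each of these methods tests the material time together with a rate law.

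The material time has also been obtained without a rate law, from two-time correlation functions in light scattering [9] and in simulations [10]. These works use the triangular relation of Cugliandolo and Kurchan [11]. Correlation functions, however, need not share the clock of a macroscopic property. Different observables are best described by different material times [10], and in metallic glasses the average structure can follow the formalism while the microscopic correlations do not [12].

In the present work, we obtain the material time from the aging of the loss itself, with no rate law and no correlation measurement. We use the crossover experiment of Ritland and Kovacs [13]. Its sensitivity to the distribution of relaxation times has long been exploited in model fits [14], and its peak has been analyzed in linear response [15]. To our knowledge, the exact inversion of the peak heights, the existence criterion, and the inequality for local clocks given below are new.

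## 2. Proposed procedures

The loss ε″ at a fixed frequency is first converted to a fictive temperature in the usual operational way [2]. Let E(T,T′) be the loss immediately after a jump from equilibrium at T′ to T. We take E to be continuous and strictly monotone in T′, and define T_f by ε″ = E(T,T_f). The loss need not be linear in T_f, and each frequency has its own T_f.

The material-time hypothesis is

$$T_f(t)-T(t)=-\int_{-\infty}^{t}\varphi\big(\xi(t)-\xi(t')\big)\,dT(t'). \tag{1}$$

Here φ decreases continuously and strictly from 1 to 0. The clock ξ may be *any* continuous, strictly increasing, unbounded function, depending on the previous history in any way. Where stated, we assume a distribution of relaxation rates,

$$\varphi(s)=\int e^{-ks}\,dg(k), \tag{2}$$

with g a probability measure on 0 < k < ∞ that is not concentrated at one point. This includes the KWW function exp(−s^β) for 0 < β < 1 [16].

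The sample is equilibrated at T₀ and cooled monotonically to T₁ = T₀ − Δ. The cooling profile must be reproducible, but it need be neither fast nor known. We put t = 0 and ξ = 0 at any instant later than the arrival at T₁. Two kinds of run follow:

- In the *reference run*, the temperature stays at T₁ and P(t) = T_f − T₁ is recorded. This is the experiment of [4].
- In a *probe run*, the temperature is stepped up by δ, with 0 ≤ δ ≤ Δ, at a waiting time t_w ≥ 0. Then Y(t) = T_f − T₁ − δ is recorded.

We label the waiting time by p = P(t_w), and write p₀ = P(0) and ξ_w = ξ(t_w). Equation (1) gives

$$P=Q(\xi),\qquad Y=Q(\xi)-\delta\,\varphi(\xi-\xi_w), \tag{3}$$

where Q is the contribution of the quench. After t_w, each probe run has its own clock.

Any representation of the data in the form (3), with Q decreasing continuously and strictly to zero, is called a *material-time description*. We call it *regular* if, for each waiting time,

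$$H(u)=Q\big(\xi_w+\varphi^{-1}(u)\big) \tag{4}$$

is strictly concave on 0 ≤ u ≤ 1 with slope at most Δ. Here H(0) = 0 and H(1) = p.

The evaluation uses the peak heights and their Legendre transform,

$$K(p,\delta)=\sup_{t\ge t_w}Y(t),\qquad G(p,u)=\min_{0\le\delta\le\Delta}\big[K(p,\delta)+\delta u\big]. \tag{5}$$

Both are defined by the data alone. The times at which the peaks occur are not used.

## 3. Results

The following statements are proved in section 4.

**Result 1 (inversion).** *Equations (1) and (2) give a regular description for every monotone quench and every clock. In any regular description,*

$$G\big(p,\varphi(s)\big)=Q(\xi_w+s), \tag{6}$$

*and the two-time relaxation function of the reference run is, for t > t_w,*

$$\Phi(t,t_w)\equiv\varphi\big(\xi(t)-\xi(t_w)\big)=\max_{0<\delta\le\Delta}\frac{P(t)-K(p,\delta)}{\delta}. \tag{7}$$

*Under eq. (2), the reference run and the peak heights at two waiting times, 0 and t₁ > 0, determine φ and ξ(t) completely. Choose the unit ξ(t₁) = 1, put p₁ = P(t₁), and define*

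$$a_0=1,\qquad G(p_0,a_{n+1})=G(p_1,a_n). \tag{8}$$

*Then aₙ = φ(n), and*

$$\varphi(s)=\sum_{n=0}^{\infty}\binom{s}{n}\sum_{j=0}^{n}(-1)^{n-j}\binom{n}{j}a_j,\qquad \xi(t)=\varphi^{-1}\big(\Phi(t,0)\big). \tag{9}$$

Thus the time-dependent relaxation time dt/dξ, for which the earlier dielectric analyses need an ansatz, becomes a measurable quantity. The same kind of data decides whether it exists.

**Result 2 (existence).** *Let P decrease continuously and strictly to zero. Let every Y be continuous, start at p − δ, and tend to zero. The data have a regular material-time description if and only if:*

*(i) every Y first rises strictly and then falls strictly, where either part may be absent;*

*(ii) every K(p,·) is convex and continuously differentiable on [0,Δ], has slope −1 at δ = 0, and vanishes together with its slope at δ = Δ;*

*(iii) for all 0 < p ≤ p₀ and 0 < u,v ≤ 1,*

$$G\big(G(p,u),v\big)=G\big(G(p,v),u\big). \tag{10}$$

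*Apart from the unit of ξ, there is then no other material-time description, regular or not.*

**Result 3 (different frequencies).** *Let the data at two frequencies have regular descriptions, with two-time functions Φ_A and Φ_B. Their reference runs share one material time, up to its unit, if and only if the plots of Φ_B against Φ_A for all waiting times fall on the graph of one function. The two relaxation functions need not be equal.*

**Result 4 (scaling).** *Let the quench be an ideal jump, and put r = p/Δ and λ = δ/Δ. For every clock, eq. (1) implies*

$$\frac{K}{\Delta}=\kappa(r,\lambda)\equiv\sup_{s\ge0}\big[\varphi(w+s)-\lambda\varphi(s)\big],\qquad \varphi(w)=r. \tag{11}$$

*The right side depends on neither the temperature nor the jump amplitude. For the KWW function and 0 < r < 1, κ(r,r) decreases strictly with β on 0 < β ≤ 1. A single peak height therefore determines β.*

Finally, consider a heterogeneous glass in which each region responds to its own fictive temperature x_k, a possibility discussed in [17]:

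$$\dot x_k=-k\,c(t)\,\gamma(T,x_k)\,(x_k-T),\qquad T_f=\int x_k\,dg(k). \tag{12}$$

The function γ is positive and smooth. The common factor c(t) > 0 has a divergent time integral and may depend on the whole history. If γ does not depend on x_k, this model reduces to eqs. (1) and (2).

**Result 5 (local clocks).** *Let γ increase strictly with x_k, and let κ be calculated from eq. (2). After an ideal jump, for every g as in eq. (2) and every 0 < r < 1,*

$$K(r\Delta,r\Delta)<\Delta\,\kappa(r,r),\qquad \lim_{\Delta\to0}\frac{K(r\Delta,r\Delta)}{\Delta}=\kappa(r,r), \tag{13}$$

*the limit being taken at fixed T₁. Consequently, no relaxation function and no choice of clocks in eq. (1) reproduce this model for all amplitudes.*

## 4. Discussion

We first show why a good fit with the modified KWW law does not settle the form of the clock. In [3,4] one has R = exp(−ξ^β) with ξ = (1 + AR)t/τ_eq. Here τ_eq is the equilibrium relaxation time, and A > 0 after a quench. As remarked in [5], the relaxation time in this law resembles an average over the aging period. To find the instantaneous rate, we differentiate t/τ_eq = ξ/(1 + AR) and obtain

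$$\tau_{eq}\frac{d\xi}{dt}=\frac{(1+AR)^2}{1+AR\,(1-\beta\ln R)}. \tag{14}$$

This is below one whenever −β ln R > 1 + AR, which always happens at long times. Read as a material-time description, the ansatz thus lets a glass with T_f > T relax more slowly than the equilibrium liquid. The TNM rate law does the opposite. Our results require no choice between such clocks.

**Proof of Result 1.** For monotone cooling, eq. (1) gives

$$Q(\xi)=\int\varphi(\xi+w)\,d\mu(w).$$

Here w is the material time between a cooling increment and t = 0, and μ is a positive measure on w > 0 with total mass Δ.

Put m(s) = −φ′(s) = ∫k e^{−ks} dg. The Cauchy-Schwarz inequality gives m m″ > m′², strictly because g is not concentrated at one point. Hence ln m is strictly convex. For w > 0, the ratio m(s+w)/m(s) therefore increases strictly with s, and it lies between 0 and 1. At u = φ(s),

$$H'(u)=\int\frac{m(s+\xi_w+w)}{m(s)}\,d\mu(w). \tag{15}$$

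So H′ lies between 0 and Δ and decreases strictly with u. This proves regularity.

Now take any regular description. During a probe run, u = φ(ξ − ξ_w) passes through all values in (0,1], whatever the clock does. Equation (3) gives

$$K(p,\delta)=\max_{0\le u\le1}\big[H(u)-\delta u\big]. \tag{16}$$

This step eliminates the clock. The probe may change the relaxation rate by many decades, but that only shifts the peak in time.

By eq. (16), H(u) ≤ K(p,δ) + δu for every δ. Equality holds when δ is the slope of a supporting line of the concave function H at u. Such a slope exists in [0,Δ], so G(p,u) = H(u). This is eq. (6).

For u = Φ(t,t_w) we have H(u) = P(t). Thus [P(t) − K]/δ ≤ u, with equality at the supporting slope. That slope is positive, because H increases strictly and 0 < u < 1. This proves eq. (7).

With ξ(t₁) = 1, eq. (6) gives

$$G\big(p_1,\varphi(n)\big)=Q(n+1)=G\big(p_0,\varphi(n+1)\big).$$

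Since G(p₀,·) increases strictly, induction yields aₙ = φ(n). By eq. (2), these numbers are the moments of z = e^{−k}. For s > 0, the binomial series $z^s=\sum_n\binom{s}{n}(z-1)^n$ converges uniformly on [0,1], because its coefficients are absolutely summable. Integrating it term by term gives the first part of eq. (9). The second part follows from the definition of Φ. ∎

**Proof of Result 2.** Suppose a regular description exists. Then H(u) − δu is strictly concave, which gives (i). Its maximizer U(δ) is unique and hence continuous in δ, with U(0) = 1 and U(Δ) = 0. By eq. (16), K is convex with derivative −U(δ), and K(p,Δ) = H(0) = 0. This gives (ii). By eq. (6), both sides of eq. (10) equal Q(ξ_w + φ⁻¹(u) + φ⁻¹(v)), which gives (iii).

Conversely, assume (i)-(iii). We construct the description in three steps.

*Step 1: shape of G.* Put U(δ) = −∂K/∂δ. By (ii), U falls continuously from 1 to 0. For 0 ≤ u ≤ 1, the minimum in eq. (5) is attained at δ exactly when u = U(δ). Therefore

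$$G(p,u)-\delta u\le K(p,\delta),\quad\text{with equality if and only if } u=U(\delta). \tag{17}$$

As a minimum of linear functions with slopes in [0,Δ], G(p,·) is continuous, concave, and non-decreasing. A straight segment would contradict the uniqueness in eq. (17). So G(p,·) is strictly concave and strictly increasing. Its end values are G(p,0) = K(p,Δ) = 0 and G(p,1) = K(p,0) = p.

*Step 2: the relaxation function.* Write h = G(p₀,·) and define

$$u*v=h^{-1}\big(G(h(u),v)\big).$$

Equation (10) at p = p₀ gives u∗v = v∗u. At p = h(u) it gives (u∗v)∗y = (u∗y)∗v. Hence

$$(u*v)*y=(v*u)*y=(v*y)*u=u*(v*y).$$

The operation is thus associative, and u∗1 = u. It is continuous and strictly increasing in v, and by symmetry also in u. Separate continuity and monotonicity imply joint continuity. Since u∗v ≤ min(u,v), the operation extends continuously by zero to u = 0 and v = 0.

We now use Aczél's representation theorem [18]. It concerns continuous, commutative, associative operations on [0,1] with neutral element 1 that increase strictly in each variable on (0,1]². Every such operation satisfies

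$$\varphi(a)*\varphi(b)=\varphi(a+b)$$

for a continuous decreasing bijection φ from [0,∞] onto [0,1]. This φ is unique up to a rescaling of its argument. An associative law of this kind was used for correlation functions in [11].

Put Q(s) = h(φ(s)) and ξ(t) = Q⁻¹(P(t)). Then

$$G\big(Q(a),\varphi(s)\big)=h\big(\varphi(a)*\varphi(s)\big)=Q(a+s).$$

So H = G(p,·), and Step 1 shows that the regularity condition holds.

*Step 3: the probe clocks.* Consider the model curve Q(ξ_w + s) − δφ(s) for s ≥ 0. It starts at p − δ, tends to zero, and has the shape described in (i). By eq. (17), its supremum is K(p,δ). The measured Y has the same shape, initial value, supremum, and limit.

For either curve, a rising part is present exactly when K > p − δ, and a falling part exactly when K > 0. Matching equal values on corresponding parts defines a unique continuous, strictly increasing, unbounded s(t). Then ξ_w + s(t) is the required clock.

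*Uniqueness.* Equation (16) holds in any description, regular or not, and implies H ≤ G(p,·). By eq. (17), its maximum can then only be attained at U(δ), where H must equal G. Since U takes every value in [0,1], eq. (6) holds. The relaxation function therefore represents the same operation ∗ and is fixed up to scale. So are Q and, by Step 3, all the clocks. ∎

**Proof of Result 3.** If ξ_B is proportional to ξ_A, both two-time functions are strictly decreasing functions of the same increment, and the plots collapse.

Conversely, a collapse means that

$$\xi_B(t)-\xi_B(t_w)=f\big(\xi_A(t)-\xi_A(t_w)\big)$$

for a single function f. Setting t_w = 0 shows that f = ξ_B∘ξ_A⁻¹, which is continuous. A general t_w then gives f(a+b) = f(a) + f(b) for all a,b ≥ 0. Hence f is linear. ∎

This criterion sharpens the frequency scaling used in [4]. Coinciding single-quench curves only show that the combinations φ(ξ(t)) agree. Result 3 compares the clocks themselves. It applies, for example, to one frequency on the flank of the α-peak and another in the excess wing.

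**Proof of Result 4.** After an ideal jump, Q(ξ_w + s) = Δφ(w + s) with φ(w) = r. Equation (11) then follows from eq. (16).

For the KWW function, put a = −ln r and b = −ln u. Then

$$\kappa(r,r)=\max_{0\le u\le1}\Big\{\exp\big[-(a^{1/\beta}+b^{1/\beta})^{\beta}\big]-ru\Big\}. \tag{18}$$

The expression in braces vanishes at u = 0 and u = 1. For β < 1 it is strictly concave by eq. (15), so its maximum is positive and lies in the interior. For β = 1 it vanishes identically.

The quantity (a^{1/β} + b^{1/β})^β is the ℓ^{1/β} norm of (a,b), which increases strictly with β when a,b > 0. Given two exponents below 1, evaluate both expressions at the maximizer for the larger exponent. This gives the strict inequality. ∎

For r = 1/2, eq. (18) has the following values at the equilibrium exponents quoted in [4]:

| Glass former | β | K/Δ |
|---|---|---|
| Salol | 0.40 | 0.151 |
| Glycerol | 0.55 | 0.113 |
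| Propylene glycol | 0.58 | 0.105 |
| Propylene carbonate | 0.60 | 0.100 |

The proposal that aging is governed by the equilibrium stretching parameter thus becomes a prediction without adjustable parameters. One jumps down by Δ, waits until T_f has fallen halfway, and steps up by Δ/2. For Δ = 5 K, T_f must then overshoot by 0.75 K in Salol and by 0.50 K in propylene carbonate.

**Proof of Result 5.** We absorb c(t) into the time, which changes no peak height, and count time from the jump.

During the waiting period, z_k = x_k − T₁ equals Z(kt). Here Z is the strictly decreasing solution of Z′ = −γ(T₁,T₁+Z)Z with Z(0) = Δ. At the waiting time,

$$z_k=\Delta e^{-kw_k},\qquad w_k=\int_0^{t_w}\gamma\big(T_1,T_1+Z(kt)\big)\,dt .$$

Both z_k and w_k decrease strictly with k.

Choose w with φ(w) = r. The difference D(k) = z_k − Δe^{−kw} has mean zero under g and has the sign of w − w_k. It therefore changes sign once, from negative to positive, at some k₀. For s ≥ 0,

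$$\int D(k)\,e^{-ks}\,dg=\int D(k)\,\big(e^{-ks}-e^{-k_0s}\big)\,dg\le0. \tag{19}$$

Now step to T₂ = T₁ + δ with δ = rΔ. Then

$$x_k-T_2=(z_k-\delta)\,e^{-ks_k},\qquad s_k=\int_{t_w}^{t}\gamma(T_2,x_k)\,dt' .$$

Put s = γ(T₂,T₂)(t − t_w), and let s > 0. Regions with z_k > δ stay above T₂, so s_k > s. Regions with z_k < δ stay below T₂, so s_k < s. In both cases x_k − T₂ < (z_k − δ)e^{−ks}. At most one k has z_k = δ. Averaging over g and using eq. (19) gives

$$Y<\Delta\big[\varphi(w+s)-r\varphi(s)\big]\le\Delta\,\kappa(r,r). \tag{20}$$

The function Y vanishes at s = 0 and as s → ∞. Its supremum is therefore either zero or attained at a finite s > 0. Also κ(r,r) > 0, by the strict concavity shown in eq. (15). The first part of eq. (13) follows.

For the limit, let η bound the variation of ln γ(T,x) over T₁ ≤ x ≤ T₀, for both T = T₁ and T = T₂. Then η → 0 as Δ → 0. Since w = w_{k₀}, we have |ln(w_k/w)| ≤ η, and likewise |ln(s_k/s)| ≤ η. For positive a and b,

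$$|e^{-a}-e^{-b}|\le|\ln(a/b)|/e,$$

because xe^{−x} ≤ 1/e. Applying this to both stages, and using |z_k − δ| ≤ Δ, gives

$$\big|Y/\Delta-\varphi(w+s)+r\varphi(s)\big|\le 2\eta/e$$

for all s. This proves the limit.

Hence K/Δ depends on Δ at fixed r and λ. Result 4 excludes such a dependence for every relaxation function and every clock. ∎

**Finite accuracy.** Equation (7) involves no derivative of the data, and its error can be bounded. Let P and K be known to within σ. Let two steps 0 < δ_a < δ_b enclose the optimal step δ*. With u = Φ(t,t_w), the function F(δ) = K(p,δ) + δu is convex and has its minimum P(t) at δ*. Hence

$$F(\delta_a)-F(\delta^*)\le[U(\delta_a)-u](\delta^*-\delta_a),\qquad F(\delta_b)-F(\delta^*)\le[u-U(\delta_b)](\delta_b-\delta^*).$$

The smaller of these two bounds is at most their geometric mean, and thus at most

$$d=\tfrac14(\delta_b-\delta_a)\,[U(\delta_a)-U(\delta_b)].$$

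The quotient in eq. (7) equals u − [F(δ) − F(δ*)]/δ. The larger of the two measured quotients therefore gives Φ to within (2σ + d)/δ_a.

The exact recursion (8) maps φ(s) to φ(s+1). Under eq. (2) its slope is m(s+1)/m(s) < 1, so it does not amplify errors from earlier steps. In contrast, the series (9) is sensitive to noise. It establishes uniqueness, but in practice one should choose a short t₁ and interpolate between the aₙ. The clock then reads ξ = n when P(t) = G(p₀,aₙ).

**Limitations.** The method requires the calibration of T_f and probe steps that are fast compared with structural relaxation. Dielectric cells with heating times of 40 ms are available [8]. Result 2 concerns the data from t = 0 onward and does not test eq. (1) during the cooling. A single exponential, which produces no memory peak, is not regular in our sense.

The reference run need not reach equilibrium for Φ to be determined, since the optimal probe in eq. (7) peaks at the material time ξ(t) itself. This is useful in cases like propylene carbonate at 148.5 K in [4]. The equilibrium relaxation time, however, is obtained only if the run is followed until dξ/dt levels off. Without a rate law, nothing constrains the clock beyond the observed interval.

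## 5. Conclusions

The heights of memory peaks separate the two ingredients of physical aging that a single aging curve mixes. They determine the relaxation function and the material time after any monotone quench, without a fitting function or a rate law. Together with two shape conditions, the commutation rule (10) is necessary and sufficient for a regular material-time description. The conclusions drawn from the modified KWW ansatz, that aging has the equilibrium stretching and that all frequencies follow one clock, can therefore each be tested directly. Local clocks give a definite signature: after an ideal jump, the normalized crossover peak falls below its small-amplitude value. Which glass formers pass these tests remains to be decided by experiment.
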